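# A first-moment proof of the Ebrahimi–Straszak–Vishnoi anti-concentration inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ebrahimi, Straszak and Vishnoi proved that a function on a product of simplices that is anti-concentrated in each block is anti-concentrated on the whole product. We prove their inequality, with the same constants, by linearity of expectation and Markov's inequality. We also give one short, self-contained proof of both of their approximation theorems for subdeterminant maximization.

## 1. Introduction

Let $\Delta_p$ be the probability simplex in $\mathbb R^p$, and let $\gamma\ge1$. A function $f:\Delta_{p_1}\times\dots\times\Delta_{p_r}\to[0,\infty)$ is *$\gamma$-anti-concentrated* if, for each $i$, every function $g:\Delta_{p_i}\to[0,\infty)$ obtained by fixing all the other blocks satisfies

$$\Pr[\,g(u)<c\max g\,]\le \gamma p_i c\qquad(0<c<1),\tag{1}$$

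where $u$ is uniform on $\Delta_{p_i}$. As in [ESV], the functions involved are assumed to be measurable and to attain their maxima. The main theorem of [ESV] is the following.

**Theorem 1** ([ESV, Theorem 1.1]). *If $f$ is $\gamma$-anti-concentrated and $x$ is uniform on $\Delta_{p_1}\times\dots\times\Delta_{p_r}$, then*

$$\Pr\left[f(x)\ge \frac{\max f}{(\gamma e^2)^{r}\,p_1\cdots p_r}\right]\ge\frac12 .$$

It is applied there to the following problem. Given a positive semidefinite $m\times m$ matrix $L$ and a nonempty family $\mathcal B$ of subsets of $[m]$, find $S\in\mathcal B$ with $\det L_{S,S}$ close to $\mathrm{OPT}=\max_{T\in\mathcal B}\det L_{T,T}$.

**Theorem 2** (cf. [ESV, Theorems 1.2 and 1.3]). *In each of the following cases, a randomized polynomial-time algorithm finds, with high probability, a set $S\in\mathcal B$ satisfying the stated bound.*

*(a) The set $[m]$ is partitioned into parts $M_1,\dots,M_t$ of sizes $p_1,\dots,p_t$, and $\mathcal B=\{S:|S\cap M_i|=b_i\text{ for all }i\}$. With $r=\sum_i b_i$, the bound is*

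$$\det L_{S,S}\ge(2e)^{-2r}\prod_{i=1}^t p_i^{-b_i}\cdot\mathrm{OPT}.$$

*(b) The matrix $L$ has rank $d$, and $\mathcal B$ is the set of bases of a rank-$d$ regular matroid, given by a totally unimodular $d\times m$ matrix $B$. The bound is*

$$\det L_{S,S}\ge(2e)^{-2d}\,|\mathcal B|^{-1}\cdot\mathrm{OPT}.$$

Part (a) is exactly as stated in [ESV]. Since $d\le m$ and $|\mathcal B|\le\min(2^m,m^d)$, part (b) implies their factor $\max(2^{-O(m)},2^{-O(d\log m)})$. As in [ESV], algorithms use real arithmetic and uniform random reals.

### Previous work

The proof of Theorem 1 in [ESV] moves from a maximizer to the random point one block at a time. The logarithmic losses in these steps are dependent. To handle this, the authors prove a multivariate stochastic comparison lemma by induction. They use it to replace the losses by independent shifted exponential variables, compute means and variances, and apply Chebyshev's inequality. I know of no other proof in this generality.

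Their two applications need further, separate arguments. Part (a) uses an anti-concentration lemma for norms on a simplex. Part (b) uses the Carbery–Wright inequality [CW] and a two-stage rounding.

There is later work on special classes of functions. Bansal and Xu [BX] give a self-contained exposition of the rounding algorithm of [ESV] for partition matroids. Abakumov, Friedland and Yomdin [AFY] prove small-ball bounds for multi-affine polynomials on the cube.

Asymptotically better approximation ratios are now known: $e^{O(r)}$ for partition matroids [SV, BX], and $e^{O(d)}$ for general matroids [BLSX]. Those algorithms solve and round saddle-point relaxations. I do not claim to improve on them.

### What is new

1. **A simpler proof of Theorem 1** (Section 2). We keep the block-by-block path of [ESV], but take the *positive part* of each normalized logarithmic loss. Each positive part has mean at most $1$, so Markov's inequality gives the theorem. Dependence is irrelevant, and the comparison lemma, the auxiliary independent variables and the variance computation all disappear.

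2. **One proof of both parts of Theorem 2** (Section 3). It rests on an exact identity for a randomized rounding. It uses no simplex geometry, Carbery–Wright inequality or convex programming.

The second proof also closes a quantitative gap. The argument in [ESV] applies Theorem 1 to the *square root* of the determinant. As written, it therefore gives the factor $(2e^2)^{-2r}\prod_i p_i^{-2b_i}$ in part (a). We obtain the stated factor.

Several ingredients have precedents. Barvinok [Bar] bounds expected logarithms one block at a time, and Sun and Vondrák [SV] combine such a bound with Markov's inequality. Lemma 4 is a variant of known small-ball bounds in terms of a top-degree coefficient, such as [KT, Lemma 3]. The rounding is a form of sequential importance sampling on the coefficient tree used in [KM], and its second-moment step is the one behind the Godsil–Gutman estimator [GG].

## 2. Proof of Theorem 1

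**Lemma 3.** *Let $Y_0>0$ and $Y_1,\dots,Y_r\ge0$ be random variables such that $\Pr[Y_i<cY_{i-1}]\le c$ for all $i\in[r]$ and $c\in(0,1)$. Then $\Pr[Y_r\ge e^{-2r}Y_0]\ge\frac12$.*

*Proof.* Letting $c\to0$ shows successively that $Y_1,\dots,Y_r$ are almost surely positive. Put $D_i=\max\{0,\ln(Y_{i-1}/Y_i)\}$. Then

$$\mathbb E D_i=\int_0^\infty\Pr[Y_i<e^{-s}Y_{i-1}]\,ds\le\int_0^\infty e^{-s}\,ds=1 .$$

Since $\ln(Y_0/Y_r)\le D_1+\dots+D_r$, Markov's inequality gives

$$\Pr[\ln(Y_0/Y_r)>2r]\le\frac{\mathbb E[D_1+\dots+D_r]}{2r}\le\frac12.\qquad\square$$

*Proof of Theorem 1.* Let $z$ maximize $f$. We may assume $f(z)>0$. Put $k_i=\gamma p_i\ge1$ and

$$Y_i=k_1\cdots k_i\; f(x_1,\dots,x_i,z_{i+1},\dots,z_r)\qquad(0\le i\le r).$$

Fix $x_1,\dots,x_{i-1}$ and let $g(u)=f(x_1,\dots,x_{i-1},u,z_{i+1},\dots,z_r)$. If $Y_i<cY_{i-1}$, then

$$g(x_i)<(c/k_i)\,g(z_i)\le(c/k_i)\max g.$$

By (1), this has probability at most $c$. Lemma 3 now gives $k_1\cdots k_r\,f(x)\ge e^{-2r}f(z)$ with probability at least $\frac12$. $\square$

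This completes the proof of the main theorem.

**Remark (not needed below).** The argument in [ESV] bounds the failure probability by $1/r$, although the theorem states $1/2$. The variables above give an exponentially small bound. We showed that $\Pr[D_i>s]\le e^{-s}$ for $s>0$ even conditionally on $x_1,\dots,x_{i-1}$. Under the same conditioning, it follows that

$$\mathbb E\,e^{D_i/2}\le1+\int_0^\infty\tfrac12e^{s/2}e^{-s}\,ds=2,$$

and that $\Pr[D_i>s]\le e^{-s/2}$ for every real $s$. Use the second bound for $i=r$, and then the first for $i=r-1,\dots,1$:

$$\Pr[D_1+\dots+D_r>2r]\le e^{-r}\,\mathbb E\,e^{(D_1+\dots+D_{r-1})/2}\le 2^{r-1}e^{-r}<1/r .$$

## 3. Proof of Theorem 2

Both parts ask for a large coefficient of a multi-affine polynomial

$$P(x)=\sum_{T\subseteq[n]}a_T\prod_{j\in T}x_j ,$$

where the coefficients $a_T$ lie in a Euclidean space and $\|P(x)\|^2$ is easy to evaluate. In this section, $x_1,\dots,x_n$ are independent and uniform on $[-\sqrt3,\sqrt3]$. They have mean $0$ and variance $1$.

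### 3.1 A random value is large

**Lemma 4.** *If $P$ has degree $r\ge1$ and $|T|=r$, then $\|P(x)\|^2\ge(3/e^4)^r\|a_T\|^2$ with probability at least $\frac12$.*

*Proof.* Assume $a_T\neq0$, and relabel so that $T=[r]$. Let $P_i=\partial_{i+1}\cdots\partial_rP$, so that $P_0=a_T$ and $P_r=P$. We have $P_i=R_i+x_iP_{i-1}$, where neither $R_i$ nor $P_{i-1}$ involves $x_i$.

Fix all variables except $x_i$. If $P_{i-1}(x)\ne0$, projecting onto this vector gives

$$\|P_i(x)\|\ge|x_i-\xi|\,\|P_{i-1}(x)\|$$

for some $\xi$ not depending on $x_i$. If $P_{i-1}(x)=0$, the same inequality holds with $\xi=0$. Since $\Pr[|x_i-\xi|<c\sqrt3]\le c$, Lemma 3 applies to $Y_i=3^{-i/2}\|P_i(x)\|$. Squaring its conclusion proves the claim. $\square$

### 3.2 Rounding to a coefficient

Sample $x$, and start with $Q=P$ and $S=\emptyset$. For $i=1,\dots,n$, do the following.

1. Write $Q=Q_0+x_iQ_1$, where $Q_0$ and $Q_1$ are polynomials in $x_{i+1},\dots,x_n$.
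2. Choose $\varepsilon\in\{0,1\}$ with probability proportional to $\|Q_\varepsilon(x)\|^2$. If both values vanish, take $\varepsilon=0$.
3. Replace $Q$ by $Q_\varepsilon$, and add $i$ to $S$ if $\varepsilon=1$.

Output $S$.

**Lemma 5.** *For every multi-affine $P$ and every $T\subseteq[n]$,*

$$\mathbb E\big[\|P(x)\|^2\,\mathbf 1_{S=T}\big]=\|a_T\|^2 .$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Write $P=Q_0+x_1Q_1$. Let $\varepsilon=1$ if $1\in T$, and $\varepsilon=0$ otherwise.

The procedure never reads the value of $x_1$. Averaging over $x_1$ therefore replaces $\|P(x)\|^2$ by $\|Q_0(x)\|^2+\|Q_1(x)\|^2$. This sum, multiplied by the probability that the first step chooses $\varepsilon$, equals $\|Q_\varepsilon(x)\|^2$. The remaining steps run the same procedure on $Q_\varepsilon$. If $S'$ denotes the output of that run, our expectation equals

$$\mathbb E\big[\|Q_\varepsilon(x)\|^2\,\mathbf 1_{S'=T\setminus\{1\}}\big],$$

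which is $\|a_T\|^2$ by induction. $\square$

**Proposition 6.** *Let $P\neq0$ be multi-affine and homogeneous of degree $r\ge2$, with at most $N$ nonzero coefficients. Let $K=\max_T\|a_T\|^2$. With probability at least $1/10$, the output satisfies $\|a_S\|^2\ge(2e)^{-2r}K/N$.*

*Proof.* Call $T$ *bad* if $\|a_T\|^2<(2e)^{-2r}K/N$. Summing Lemma 5 over the bad sets gives

$$\mathbb E\big[\|P(x)\|^2\,\mathbf 1_{S\text{ bad}}\big]\le(2e)^{-2r}K .$$

Put $\lambda=(3/e^4)^rK$. By Markov's inequality and Lemma 4,

$$\Pr[S\text{ bad}]\le\Pr\big[\|P(x)\|^2<\lambda\big]+\frac{(2e)^{-2r}K}{\lambda}\le\frac12+\Big(\frac{e^2}{12}\Big)^r<\frac9{10}.$$

The last step uses $r\ge2$ and $e^4/144<0.38$. $\square$

**Running time.** The procedure needs only evaluations of $\|P\|^2$. Each vector $Q_\varepsilon(x)$ at step $i$ has the form

$$q=\sum_{T:\,T\cap[i]=U}a_T\prod_{j\in T\setminus U}x_j$$

for a known set $U\subseteq[i]$. In $P$, substitute an indeterminate $s$ for the variables in $U$, zero for those in $[i]\setminus U$, and the sampled values for the rest. The result is $q\,s^{|U|}$ plus terms of lower degree in $s$. Hence $\|q\|^2$ is the coefficient of $s^{2|U|}$ in its squared norm, and interpolation finds it from $2|U|+1$ evaluations. Taking $i=n$ and $U=S$ also gives $\|a_S\|^2$.

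### 3.3 The two polynomials

Write $L=V^\top V$, and let $v_1,\dots,v_m$ be the columns of $V$. If the sets in $\mathcal B$ have size at most $1$, we try them all. So assume that their size is at least $2$.

**(a) Partition matroids.** Let $J_1,\dots,J_r$ list the parts, with $M_i$ repeated $b_i$ times. Let $X$ be the $m\times r$ matrix with a variable $x_{jk}$ in position $(j,k)$ when $j\in J_k$, and zeros elsewhere. Take the exterior product

$$P=\bigwedge_{k=1}^r\Big(\sum_{j\in J_k}x_{jk}v_j\Big).$$

This is multi-affine and homogeneous of degree $r$. The squared norm of an exterior product is the Gram determinant, so $\|P\|^2=\det(X^\top LX)$.

The coefficients are the vectors $v_{j_1}\wedge\dots\wedge v_{j_r}$ with $j_k\in J_k$, and there are $N=\prod_ip_i^{b_i}$ of them. A coefficient vanishes if an index repeats. Otherwise $T=\{j_1,\dots,j_r\}$ lies in $\mathcal B$, and the coefficient has squared norm $\det L_{T,T}$. Every member of $\mathcal B$ arises in this way.

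**(b) Regular matroids.** Take $V$ of size $d\times m$, and let $X=\operatorname{diag}(x_1,\dots,x_m)$. As in [ESV], use

$$P=\det(VXB^\top)=\sum_{|T|=d}\det(V_T)\det(B_T)\prod_{j\in T}x_j ,$$

where the expansion is the Cauchy–Binet formula. We can evaluate $P^2=\det(BXLXB^\top)$. By total unimodularity, the squared coefficient indexed by $T$ is $\det L_{T,T}$ if $T\in\mathcal B$, and $0$ otherwise. Take $r=d$ and $N=|\mathcal B|$.

In both cases $K=\mathrm{OPT}$, and each nonzero coefficient identifies a member of $\mathcal B$ whose value is the squared norm of that coefficient. Run the procedure $\ell$ times independently and return the best member found. If every run gives a zero coefficient, return any member of $\mathcal B$; this also covers $\mathrm{OPT}=0$. By Proposition 6, the bound in Theorem 2 holds with probability at least $1-(9/10)^\ell$. $\square$
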